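# Fair many-to-one matching: a $k^{O(k)}$ algorithm for margin of victory, and the complexity of size bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boehmer and Koana showed that a many-to-one matching with small margin of victory can be found in time $O^*(k^{O(k^2)})$, where $k$ is the number of right vertices. We give a deterministic $O^*(k^{O(k)})$ algorithm. The order of the exponent is optimal unless Subset Sum has subexponential algorithms. With size bounds on the right vertices, we show that the problem is W[1]-hard, which settles the remaining half of one of their questions. For Max-Min fairness with arbitrary size bounds we obtain randomized time $O^*((\log 2k)^{O(k)})$. The previous bound was doubly exponential even when the right vertices are only required to be non-empty.

## 1. Introduction

### The problem

The input is a bipartite graph with sides $U$ and $V$, a coloring of $U$ by a set $C$, and an integer $\ell\ge0$. Put $n=|U|$ and $k=|V|$. We assume $k,|C|\ge2$ and $\ell\le n$. The notation $O^*$ hides a polynomial of fixed degree in the input length $|I|$.

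An *assignment*, or left-perfect many-to-one matching, is a map $M:U\to V$ sending each vertex to one of its neighbors. The *load* $z_{cv}$ is the number of vertices of color $c$ sent to $v$. The *size* of $v$ is $m_v=\sum_c z_{cv}$. An assignment is

- **MoV-fair** if, at every $v$, the largest and second largest loads differ by at most $\ell$;
- **Max-Min-fair** if, at every $v$, the largest and smallest loads differ by at most $\ell$.

MoV Fair Matching and Max-Min Fair Matching ask for a fair assignment.

*Size bounds* are additional constraints $p_v\le m_v\le q_v$, given by integers $0\le p_v\le q_v\le n$. They are *uniform* if they do not depend on $v$. The case $p_v=1$, $q_v=n$ is the *non-emptiness constraint*.

### Previous results

Stoica, Chakraborty, Dey and Gummadi [14] introduced the MoV problem, in a slightly different formulation, and showed that it is polynomial for fixed $k$.

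Boehmer and Koana [3] proved that both problems are fixed-parameter tractable in $k$, with or without non-emptiness. They asked whether this extends to arbitrary uniform size bounds, and whether time $O^*(2^k)$ is possible.

Two later developments matter. First, the integer programming algorithm of Reis and Rothvoss [12] can be substituted into the algorithms of [3]. We count the resulting bounds as known. Second, Koutecký, Lassota and Ligthart [9, Theorem 13] answered the size-bound question positively for Max-Min. They use 4-block integer programming, for which their running time is doubly exponential in the block dimensions. Their theorem does not cover MoV.

The table omits polynomial factors. Bounds containing a logarithm are randomized.

| Problem | Best previous result | This paper |
|---|---|---|
| MoV, with or without non-emptiness | $k^{O(k^2)}$ [3]; $(\log 2k)^{O(k^2)}$ using [12] | $k^{O(k)}$, deterministic and conditionally optimal |
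| MoV, size bounds, parameter $k$ | XP [14]; FPT open | W[1]-hard |
| MoV, size bounds, parameters $k,\lvert C\rvert$ | $(\log 2k\lvert C\rvert)^{O(k\lvert C\rvert)}$ [3, 12] | $\lvert C\rvert^{2k}(\log 2k)^{O(k)}$ |
| Max-Min, non-emptiness | $2^{2^{O(k)}}$ [3] | $(\log 2k)^{O(k)}$ |
| Max-Min, size bounds | $f(k)$ via 4-block programs [9] | $(\log 2k)^{O(k)}$ |
| Max-Min, no size bounds | $(\log 2k)^{O(k)}$ [3, 12] | not improved (see Section 7) |

### New results

**Theorem 1.** MoV Fair Matching, with or without non-emptiness, can be solved deterministically in time $O^*(k^{O(k)})$, and by a randomized algorithm in time $O^*(k^{2k+o(k)})$. More generally, with lower size bounds of total $P=\sum_v p_v$ and no upper bounds, it can be solved deterministically in time $O^*((k+P)^{O(k)})$.

Say that *Subset Sum is subexponential* if, for every $\varepsilon>0$, Subset Sum on $N$ integers of polynomial bit length has a bounded-error algorithm running in time $O^*(2^{\varepsilon N})$.

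**Theorem 2.** Fix any $\ell\ge0$. If MoV Fair Matching, with or without non-emptiness, can be solved in time $O^*(k^{o(k)})$, then Subset Sum is subexponential. If it can be solved in time $O^*(2^{O(k)})$, then Subset Sum can be solved in randomized time $2^{O(N/\sqrt{\log N})}$.

**Theorem 3.** Fix any $\ell\ge0$. MoV Fair Matching with uniform size bounds is W[1]-hard parameterized by $k$. This holds even if all left degrees are at most two, and only a lower bound or only an upper bound is imposed. An algorithm with running time $f(k)|I|^{o(k)}$ would imply that Subset Sum is subexponential.

**Theorem 4.** Allow arbitrary, possibly non-uniform, size bounds.

- **(a)** Max-Min Fair Matching can be solved in randomized time $O^*((\log 2k)^{O(k)})$ and in deterministic time $O^*(k^{O(k)})$.
- **(b)** MoV Fair Matching can be solved within $|C|^{2k}$ times the bounds in (a).
- **(c)** On complete bipartite graphs with uniform bounds, Max-Min Fair Matching can be solved in polynomial time.
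- **(d)** For rational $0<\varepsilon\le1$, in deterministic time $O^*((k/\varepsilon)^{O(k)})$ one can either correctly report that the MoV instance is infeasible, or find a MoV-fair assignment with
$$(1-\varepsilon)p_v\le m_v\le q_v+\varepsilon n/k\qquad\text{for all }v.$$

Part (c) answers the Max-Min case of another question in [3]. In part (d), fairness is exact. For a uniform upper bound $q$, feasibility requires $q\ge n/k$, so (d) gives sizes at most $(1+\varepsilon)q$.

We do not use the Exponential Time Hypothesis, whose refutation was recently announced (see [10]). To our knowledge, all known algorithms for Subset Sum still take exponential time. The classical bound is $O^*(2^{N/2})$ [8], and $O(2^{0.49N})$ was announced in [11].

## 2. One integer variable per right vertex

A *certificate* for an assignment consists of thresholds $y\in\{0,\dots,n\}^V$ and *witness sets* $A_v\subseteq C$ such that, for every $v\in V$,

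$$z_{cv}\le y_v+\ell\quad\text{for all }c\in C,\qquad\qquad z_{cv}\ge y_v\quad\text{for all }c\in A_v.\tag{1}$$

**Lemma 5.** An assignment is Max-Min-fair if and only if it has a certificate with $A_v=C$ for all $v$. It is MoV-fair if and only if it has a certificate with $|A_v|=2$ for all $v$.

*Proof.* For a Max-Min-fair assignment, let $y_v$ be the smallest load at $v$. For a MoV-fair assignment, let $y_v$ be the second largest load and let $A_v$ consist of two most frequent colors.

Conversely, (1) bounds the largest load by $y_v+\ell$. If $A_v=C$, the smallest load is at least $y_v$. If $|A_v|=2$, the second largest load is at least $y_v$. ∎

The two witnesses need not be the two most frequent colors. Section 3 relies on this freedom.

We use two known results.

**Hoffman's circulation theorem** (see [13, Chapter 11]). Let a digraph have real lower and upper arc bounds $\alpha\le\beta$. A circulation within these bounds exists if and only if
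$$\alpha(\delta^{\rm in}(X))\le\beta(\delta^{\rm out}(X))\quad\text{for every node set }X.$$
If the bounds are integral and a circulation exists, an integral one exists and can be found in polynomial time.

**Integer points in convex bodies.** Let $K\subseteq[-R,R]^k$ be a full-dimensional rational polytope given by a polynomial-time separation oracle. One can find a point of $K\cap\mathbb Z^k$, or report that none exists, in time $\mathrm{IP}(k)$ times a polynomial in $\log R$ and the encoding length of the data. Here:

- $\mathrm{IP}(k)=k^{O(k)}$ deterministically, by algorithms descending from those of Lenstra and Kannan ([6, Theorem 7.1.1]; see also [2]);
- $\mathrm{IP}(k)=(\log 2k)^{O(k)}$ with bounded-error randomization [12, Theorem 5 of the arXiv version].

A returned point can be verified, so all errors can be made one-sided.

The next lemma keeps only the thresholds integral and recovers the assignment from flow integrality. Relaxing most variables in this way is a familiar technique; see, for example, [4]. Threshold variables for Max-Min also appear in [3, 9].

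**Lemma 6.** Given witness sets $(A_v)_{v\in V}$ and arbitrary size bounds, in time $O^*(\mathrm{IP}(k))$ one can find an assignment and thresholds satisfying (1) and the size bounds, or report that none exist.

*Proof.* For real $y\in[0,n]^V$, define a network on $\{o\}\cup U\cup(C\times V)\cup V$ with these arcs:

| Arc | Lower bound | Upper bound |
|---|---|---|
| $o\to u$, for $u\in U$ | $1$ | $1$ |
| $u\to(c,v)$, for each edge $uv$ with $u$ of color $c$ | $0$ | $1$ |
| $(c,v)\to v$, for $c\in A_v$ | $y_v$ | $y_v+\ell$ |
| $(c,v)\to v$, for $c\notin A_v$ | $0$ | $y_v+\ell$ |
| $v\to o$, for $v\in V$ | $p_v$ | $q_v$ |

Let $Q$ be the set of $y\in[0,n]^V$ for which a real circulation exists. For integral $y$, integral circulations correspond exactly to assignments satisfying (1) and the size bounds. By flow integrality, it suffices to search for an integer point of $Q$.

The constraints are jointly linear in $y$ and the circulation. Thus $Q$ is the projection of a polytope with an explicit description of polynomial size. We test whether $Q$ is empty by linear programming, and stop if it is.

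Since $Q$ may not be full-dimensional, put
$$\eta=\frac1{2k|C|},\qquad K=Q+[-\eta,\eta]^V.$$
The polytope $K$ is full-dimensional and lies in $[-1,n+1]^V$. It is also the projection of an explicit polytope of polynomial size, so linear programming gives a separation oracle for it.

We claim that $K$ and $Q$ have the same integer points. By Hoffman's theorem, $Q$ is described by the cut inequalities together with $0\le y_v\le n$. Each of these has the form $a\cdot y\le b$ with $a$ and $b$ integral. Moreover $\|a\|_1\le k|C|$, because only $k|C|$ arcs depend on $y$ and each contributes at most one term $\pm y_v$.

An integer point of $K$ therefore satisfies $a\cdot y\le b+\frac12$, and hence $a\cdot y\le b$. This proves the claim. Now apply the integer-point algorithm to $K$. ∎

**Proof of Theorem 4(a)–(c).** For (a), apply Lemmas 5 and 6 with $A_v=C$. For (b), apply them to all $\binom{|C|}{2}^k$ choices of witness pairs.

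For (c), take $A_v=C$. The convex set $Q$ is then invariant under permutations of coordinates. Suppose $y\in Q$ is integral and $y_v\ge y_w+2$. Decreasing $y_v$ by one and increasing $y_w$ by one gives a point on the segment between $y$ and the vector with these two coordinates swapped. This point is integral, lies in $Q$, and has a smaller sum of squares.

So if $Q$ has an integer point, it has one whose coordinates differ by at most one. Up to permutation, there are only $kn+1$ such vectors in $[0,n]^V$. Test each by a flow computation. ∎

## 3. Short lists of witnesses

Let $\deg_c(v)$ be the number of neighbors of $v$ of color $c$. For an integer $h\ge0$, let $L_v^h$ consist of the $\min\{|C|,2k+h\}$ colors with largest $\deg_c(v)$, breaking ties arbitrarily. These lists are computable in polynomial time.

Boehmer and Koana [3] prepare their color-coding step by moving vertices of a high-degree color toward a right vertex. We use the same kind of move while keeping the thresholds fixed. This yields explicit short lists and lets us freeze any prescribed set of colors.

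**Lemma 7.** Let $M$ be MoV-fair and let $F\subseteq C$ satisfy $|F|\le h$. There is an assignment $M'$ with a certificate $(y,A)$ such that:

1. $|A_v|=2$ and $A_v\subseteq L_v^h$ for every $v$;
2. whenever $M'(u)\ne M(u)$, the color of $u$ belongs to $A_{M'(u)}\setminus F$.

*Proof.* Start with $M$ and a certificate with two witnesses per vertex. If $|C|\le2k+h$, there is nothing to prove. Otherwise, process each $v\in V$ once. We never change $y$, and we maintain that $(y,A)$ certifies the current assignment.

If $A_v\subseteq L_v^h$, do nothing. Otherwise choose $b\in A_v\setminus L_v^h$. Every $c\in L_v^h$ satisfies
$$\deg_c(v)\ge\deg_b(v)\ge z_{bv}\ge y_v.\tag{2}$$

The set $F\cup\bigcup_{w\ne v}A_w$ has at most $h+2k-2$ elements. Choose two distinct colors $c_1,c_2\in L_v^h$ outside it. For each $c\in\{c_1,c_2\}$, while $z_{cv}<y_v$, take a neighbor of $v$ of color $c$ that is assigned elsewhere and reassign it to $v$. Such a neighbor exists by (2). Then set $A_v=\{c_1,c_2\}$.

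We check (1).

- A load increases only at $v$, and only up to $y_v$. So all upper bounds still hold.
- The lower bounds at $v$ hold by construction.
- At $w\ne v$, only the loads of $c_1$ and $c_2$ can decrease, and neither color belongs to $A_w$.

The set $A_v$ is not changed after $v$ is processed. Both conclusions follow. ∎

The algorithms below need to know only $h$, not $F$.

**Proof of Theorem 1.** Set $h=P$. Enumerate all choices of pairs $A_v\subseteq L_v^h$, and apply Lemma 6 to each with the given lower bounds and $q_v=n$. By Lemma 5, any assignment returned is a solution.

Conversely, suppose $M$ is a solution. For every $v$, mark $p_v$ of the vertices assigned to $v$. Let $F$ be the set of colors of the marked vertices, so $|F|\le P$. The assignment $M'$ from Lemma 7 moves no marked vertex. It therefore satisfies the lower bounds, and its witness pairs are among those enumerated.

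The running time is
$$O^*\big((2k+P)^{2k}\,\mathrm{IP}(k)\big).$$
Without size bounds we have $P=0$, and with non-emptiness we have $P=k$. The two bounds on $\mathrm{IP}(k)$ give the stated running times. ∎

**Proof of Theorem 4(d).** Put $g=\lceil2k/\varepsilon\rceil$ and $h=(k+1)g$. For every choice of pairs $A_v\subseteq L_v^h$, apply Lemma 6 with the relaxed bounds
$$p'_v=\lceil(1-\varepsilon)p_v\rceil,\qquad q'_v=\min\{n,\lfloor q_v+\varepsilon n/k\rfloor\}.$$
This takes time $O^*((k/\varepsilon)^{O(k)})$. It remains to show that some call succeeds if the original instance has a solution $M$.

Let $z_{cv}$ and $m_v$ refer to $M$. Let $F$ contain the $g$ most frequent colors of $U$ and, for every $v$, the $g$ colors of largest load at $v$. If $|C|<g$, take $F=C$. Then $|F|\le h$. Every color $c\notin F$ has at most $n/g$ vertices and satisfies $z_{cv}\le m_v/g$ for all $v$.

Apply Lemma 7. At most $2k$ colors move, and all lie outside $F$. Hence $v$ loses at most $2km_v/g\le\varepsilon m_v$ vertices. It gains vertices of at most two colors, both outside $F$, so it gains at most $2n/g\le\varepsilon n/k$ vertices. Thus $M'$ satisfies the relaxed bounds. ∎

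## 4. A common source for the lower bounds

An instance of **Vector Selection** consists of $t$ lists, each containing $r$ vectors in $\mathbb Z_{\ge0}^d$, and a target $b\in\mathbb Z_{\ge0}^d$. Write $a_{ij}$ for the $j$-th vector in list $i$. The question is whether one can choose one vector from each list so that the sum is $b$. Repetitions are allowed, so non-empty lists can be padded to equal length.

The instance is *balanced with weight $B\ge2$* if every $a_{ij}$ has coordinate sum $B$ and $b$ has coordinate sum $tB$.

One extra coordinate makes any instance balanced. Choose an integer $B\ge2$ that is at least $\|b\|_1$ and every $\|a_{ij}\|_1$. Append $B-\|a_{ij}\|_1$ to $a_{ij}$, and append $tB-\|b\|_1$ to $b$. The solutions are unchanged.

The next two reductions are standard; compare [1] for the splitting of numbers into digits. We include proofs to fix the parameters.

**Lemma 8.** Balanced Vector Selection with unary entries is W[1]-hard parameterized by $t+d$.

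*Proof.* We reduce from Multicolored Clique, which is W[1]-hard [7]. Its input is a graph with vertices $1,\dots,\nu$ partitioned into $\kappa$ classes. The question is whether some clique meets every class, and the parameter is $\kappa$.

Use one coordinate for each ordered pair $(i,j)$ of distinct classes, with target value $\nu$. Create the following lists, where unspecified entries are zero.

- For each class $i$, one list has a vector for every vertex $x$ in the class. This vector has value $x$ in all coordinates $(i,j)$.
- For each pair $i<j$, one list has a vector for every edge $xx'$ with $x$ in class $i$ and $x'$ in class $j$. This vector has value $\nu-x$ at $(i,j)$ and $\nu-x'$ at $(j,i)$.

If a list is empty, the answer is no. Otherwise, a selection meets the target exactly when every chosen edge joins the two corresponding chosen vertices. Pad the lists and balance the instance. Then $t+d=O(\kappa^2)$ and all entries are polynomially bounded. ∎

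**Lemma 9.** Consider a Subset Sum instance with $N$ items of polynomial bit length, and integers $2\le t,d\le N$. Put
$$r=2^{\lceil N/t\rceil},\qquad Z=2^{\lceil4N/d\rceil}.$$
In randomized time $t^d\,r\,N^{O(1)}$ one can construct at most $Nt^d$ balanced Vector Selection instances, each with $t$ lists of length $r$, dimension $d+1$, and weight $tdZ$. With probability $1-o(1)$, the input is a yes-instance if and only if one of these is.

*Proof.* Let $\tau$ be the target. Choose a uniformly random prime $\rho\in[2^{3N},2^{3N+1}]$. There are $\Omega(2^{3N}/N)$ such primes. Each nonzero difference between a subset sum and $\tau$ has $N^{O(1)}$ prime factors, and there are at most $2^N$ such differences. So with probability $1-o(1)$, $\rho$ divides none of them.

Replace the items by their residues modulo $\rho$. All subset sums are now less than $N\rho\le2^{4N}$. It suffices to try the $N$ targets
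$$\tau'=(\tau\bmod\rho)+j\rho,\qquad 0\le j<N.$$

Split the items into $t$ groups of at most $\lceil N/t\rceil$ items each. List $i$ contains the subset sums of group $i$, each written as a vector of $d$ digits in base $Z$.

The chosen numbers sum to $\tau'$ exactly when their digit vectors sum to some $b\in\{0,\dots,tZ-1\}^d$ satisfying
$$\sum_{s=1}^d b(s)Z^{s-1}=\tau'.$$
In this equation, $b(1),\dots,b(s-1)$ determine $b(s)$ modulo $Z$, which leaves at most $t$ values for $b(s)$. Thus there are at most $t^d$ such vectors $b$, and we can enumerate them coordinate by coordinate. Create one instance for each, and balance it with weight $tdZ$. ∎

In the constructions below, a left vertex is *private to $v$* if $v$ is its only neighbor. We also use the following consequence of MoV-fairness.

> **(∗)** If a color has load $z$ at $v$, then some other color has load at least $z-\ell$ at $v$.

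Indeed, one of the two witnesses at $v$ is a different color, and its load is at least $y_v\ge z-\ell$.

## 5. The lower bound without size bounds

**Lemma 10.** Fix $\ell\ge0$. From a balanced Vector Selection instance with $t\ge2$, one can construct at most $2^{t+r}$ instances of MoV Fair Matching, such that the input is a yes-instance if and only if one of them is. Each has $k=td$ right vertices and $B\,k^{O(1)}$ left vertices, and can be constructed in time polynomial in its size and the input length. Every assignment in these instances satisfies non-emptiness.

*Proof.* We first guess the multiset of selected list positions; a similar step appears in [5]. That is, enumerate the sequences
$$1\le j_1\le\dots\le j_t\le r.$$
There are $\binom{t+r-1}{t}\le2^{t+r}$ of them. For a fixed sequence, write $e_{ic}=a_{i,j_c}$ for $i,c\in[t]$. The input is a yes-instance exactly when, for some sequence, there is a permutation $\pi$ of $[t]$ with
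$$\sum_{i=1}^t e_{i,\pi(i)}=b.\tag{3}$$
We encode (3) as a matching instance.

**Construction.** The right vertices form the grid $[t]\times[d]$, with $(i,s)$ in row $i$ and column $s$. Put
$$D=2B+1,\qquad H=(t-1)dD.$$
The colors are $0,1,\dots,t$.

Color $0$ has:

- $H+\ell$ vertices private to each right vertex;
- for every $s$, a further $b(s)$ vertices whose neighborhood is column $s$.

Each color $c\in[t]$ has:

- for every unordered pair of right vertices in different rows, $D$ vertices adjacent to exactly that pair;
- for every $(i,s)$, a further $e_{ic}(s)$ vertices private to $(i,s)$.

There are $B\,k^{O(1)}$ left vertices. Non-emptiness is automatic because $H>0$.

For $c\in[t]$, the vertex $(i,s)$ has exactly $H+e_{ic}(s)$ neighbors of color $c$. Two right vertices in different rows share $D$ such neighbors. Together they therefore have at most $2H+2B-D<2H$ of them. Consequently:

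> **(†)** No color $c\in[t]$ can have load at least $H$ at two right vertices in different rows.

**From a permutation to a fair assignment.** Suppose $\pi$ satisfies (3). Assign each vertex of color $\pi(i)$ that has a neighbor in row $i$ to that neighbor, which is unique. Assign the remaining vertices of nonzero colors to arbitrary neighbors.

Assign the private vertices of color $0$ to their neighbors. Of the $b(s)$ other vertices of color $0$ in column $s$, assign $e_{i,\pi(i)}(s)$ to $(i,s)$. This uses all of them, by (3).

At $(i,s)$, colors $0$ and $\pi(i)$ have loads
$$H+\ell+e_{i,\pi(i)}(s)\qquad\text{and}\qquad H+e_{i,\pi(i)}(s).$$
Any other color is $\pi(i')$ for some $i'\ne i$. It has load at least $H$ at $(i',1)$, so by (†) its load at $(i,s)$ is below $H$. The margin of victory at $(i,s)$ is therefore exactly $\ell$.

**From a fair assignment to a permutation.** Write the load of color $0$ at $(i,s)$ as $H+\ell+x_{is}$. Then $x_{is}\ge0$ and $\sum_i x_{is}=b(s)$. By (∗), some color $c(i,s)\in[t]$ has load at least $H+x_{is}$ at $(i,s)$.

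By (†), the $t$ non-empty sets $\{c(i,s):s\in[d]\}$ are pairwise disjoint subsets of $[t]$. Hence they are singletons $\{\pi(i)\}$, and $\pi$ is a permutation.

Counting the neighbors of $(i,s)$ of color $\pi(i)$ gives $x_{is}\le e_{i,\pi(i)}(s)$. Thus
$$b(s)\le\sum_{i=1}^t e_{i,\pi(i)}(s)\qquad\text{for every }s.$$
Summed over $s$, both sides equal $tB$, since the instance is balanced. So equality holds in every coordinate, which is (3). ∎

**Proof of Theorem 2.** Take a Subset Sum instance with $N$ items, where $N$ is large. Apply Lemma 9 with
$$t=\lceil2N/\log_2N\rceil$$
and a value $2\le d\le\lceil\sqrt{\log_2N}\,\rceil$ chosen below. Then $r\le2\sqrt N$. Apply Lemma 10 to every resulting instance.

The total number of matching instances is at most
$$Nt^d\,2^{t+r}=2^{O(N/\log N)}.$$
Each satisfies
$$k=t(d+1)=O(dN/\log N),\qquad |I|\le2^{4N/d}N^{O(1)}.$$

Suppose first that the matching problem can be solved in time $O^*(k^{o(k)})$. For constant $d$ we have $k\log k=O(N)$, so $k^{o(k)}=2^{o(N)}$. The total time is then $2^{\gamma N/d+o(N)}$ for a constant $\gamma$ independent of $d$. Since $d$ can be any constant, Subset Sum is subexponential.

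Suppose instead that it can be solved in time $O^*(2^{O(k)})$. The total time is then $2^{O(dN/\log N+N/d)}$. Taking $d=\lceil\sqrt{\log_2N}\,\rceil$ gives $2^{O(N/\sqrt{\log N})}$. ∎

## 6. Hardness with size bounds

**Lemma 11.** Fix $\ell\ge0$. Balanced Vector Selection with unary entries reduces in polynomial time to MoV Fair Matching with
$$k=t+d,\qquad p_v=q_v=S:=3trB+\ell,\qquad n=kS,$$
and all left degrees at most two.

*Proof.* Put $R=trB$ and $T(s)=\sum_{i,j}a_{ij}(s)$, so that $\sum_sT(s)=R$. We may assume $b(s)\le T(s)$ for every $s$, since otherwise the answer is no.

**Construction.** The right vertices are *selectors* $v_1,\dots,v_t$ and *counters* $w_1,\dots,w_d$.

For each vector $a_{ij}$, create a color $(i,j)$. For every $s$, it has $a_{ij}(s)$ vertices adjacent to exactly $v_i$ and $w_s$. Call these vertices *flexible*. Each color $(i,j)$ has exactly $B$ vertices.

Next add private vertices. A *filler* is a private vertex whose color is used nowhere else.

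- Each selector gets $B+\ell$ private vertices of one new color, and $S-2B-\ell$ fillers.
- Counter $w_s$ gets $R$ private vertices of each of two new colors, and $S-2R-T(s)+b(s)$ fillers.

Both filler counts are nonnegative because $B\le R$ and $T(s)\le R$.

A selector has size $S$ exactly when it receives $B$ flexible vertices. Counter $w_s$ has size $S$ exactly when it receives $T(s)-b(s)$ flexible vertices. These demands total
$$tB+\sum_s\big(T(s)-b(s)\big)=R,$$
which is the number of flexible vertices. Hence $n=kS$.

**From a selection to a fair assignment.** Suppose $\sum_i a_{i,j(i)}=b$. Send all vertices of color $(i,j(i))$ to $v_i$, and send all other flexible vertices to their counters. Every size is then $S$. The two largest loads are $B+\ell$ and $B$ at each selector, and both equal $R$ at each counter. The assignment is fair.

**From a fair assignment to a selection.** Suppose a fair assignment has all sizes equal to $S$. Apply (∗) to the color with $B+\ell$ vertices private to $v_i$. Some other color has load at least $B\ge2$ at $v_i$. It cannot be a filler color, so it is a color $(i,j(i))$.

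Since $v_i$ receives exactly $B$ flexible vertices, it receives this entire color class and no other flexible vertex. Therefore $w_s$ receives $T(s)-\sum_i a_{i,j(i)}(s)$ flexible vertices. Its size constraint gives $\sum_i a_{i,j(i)}(s)=b(s)$. ∎

**Proof of Theorem 3.** Lemmas 8 and 11 give W[1]-hardness. Because $n=kS$, either of the bounds $m_v\ge S$ and $m_v\le S$, imposed at every $v$, already forces all sizes to equal $S$.

Now suppose there is an algorithm with running time $f(k)|I|^{g(k)}$, where $1\le g(k)=o(k)$. Apply Lemma 9 with $t=d$ a constant, followed by Lemma 11. This gives $O(N)$ instances with $k=2d+1$ and $n=O(2^{5N/d})$. Their encoding length is $O(2^{6N/d})$.

Subset Sum can thus be solved in time
$$O^*\big(2^{\gamma\, g(2d+1)N/d}\big)$$
for a constant $\gamma$ independent of $d$. The coefficient of $N$ tends to zero as $d$ grows. ∎

## 7. What remains open

We do not settle the complexity of MoV Fair Matching with uniform size bounds on complete bipartite graphs. We also do not obtain an $O^*(2^{O(k)})$ algorithm for Max-Min. The next observation shows that such an algorithm would have to solve a broad class of integer programs, for which we know no single-exponential algorithm.

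**Proposition 12.** Let $A$ be an $m\times d$ matrix with entries in $\{-1,0,1\}$, and let $b\in\mathbb Z^m$. Deciding whether $Ax\ge b$ has a solution $x\in\{0,\dots,\Delta\}^d$ reduces to Max-Min Fair Matching with $k=2d$, $\ell=0$ and no size bounds. The reduction takes time polynomial in $\Delta$ and the input length.

*Proof.* Use right vertices $i^+$ and $i^-$ for $i\in[d]$. For each $i$, color $0$ has $\Delta$ vertices adjacent to exactly $i^+$ and $i^-$. Its loads at these two vertices represent $x_i$ and $\Delta-x_i$.

A row $a\cdot x\ge b_0$ says that the total load of color $0$ on
$$W=\{i^+:a_i=1\}\cup\{i^-:a_i=-1\}$$
is at least $\beta=b_0+\Delta\,|\{i:a_i=-1\}|$. If $\beta>\Delta|W|$, reject. If $\beta<0$, replace it by $0$.

For this row, create a color with $\beta$ vertices whose neighborhood is $W$, and $d\Delta-\beta$ vertices adjacent to all right vertices. This color can realize a nonnegative integer load vector of total $d\Delta$ exactly when the vector has total at least $\beta$ on $W$.

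With $\ell=0$, fairness means that all colors have the same load vector. So a fair assignment exists exactly when some $x$ satisfies every row. ∎
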